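\documentclass{amsart}

\usepackage{amsmath, amssymb, amsfonts, hyperref, array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Factorial and Gorenstein Schubert varieties via linear patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Schubert variety $X_w$ of any finite Lie type is locally factorial if and only if $w$ has no tight occurrence of the linear patterns $s_1s_2s_3s_2s_1\in W(A_3)$, $s_2s_1s_3s_2\in W(A_3)$ and $s_2s_1s_3s_4s_2\in W(D_4)$. It is Gorenstein if and only if a depth statistic on the inversions of $w$ is integral and is balanced on every tight occurrence. These results carry the type $A$ criteria of Bousquet-M\'elou and Butler and of Woo and Yong over to all types, and solve the factorial and Gorenstein cases of a problem recorded by Abe and Billey. The proof finds generators for the linear relations among inversions, and needs neither a type-by-type analysis nor a computer.

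We also show that the description of the non-Gorenstein locus conjectured by Woo and Yong in type $A$ becomes false in type $D_5$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Lakshmibai and Sandhya \cite{LS} proved that the Schubert variety of a permutation is smooth exactly when the permutation avoids 3412 and 4231, and Billey and Postnikov \cite{BP} extended this criterion to all Weyl groups by means of patterns in root subsystems. In type $A$, several weaker conditions than smoothness also have pattern criteria. Bousquet-M\'elou and Butler \cite{BMB} characterized the locally factorial Schubert varieties by 4231 and a barred version of 3412. Woo and Yong \cite{WY} characterized the Gorenstein ones by two restricted patterns and a numerical condition, which \'Ulfarsson \cite{U} rewrote as infinite families of patterns. \'Ulfarsson and Woo \cite{UW} treated local complete intersections.

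Finding pattern criteria for these three properties in the other types is one of the open problems collected by Abe and Billey \cite{AB}. Perrin \cite{P} determined the Gorenstein locus of minuscule Schubert varieties. Li, Rietsch and Yang \cite{LRY} gave criteria in general type which rest on linear algebra with the coroots labelling the Bruhat covers below $w$ (compare Proposition~\ref{prop:divisors}). To our knowledge, no pattern criterion for any of the three properties has been available for general Schubert varieties outside type $A$.

In this paper we solve the factorial and Gorenstein cases of the problem, in all types at once. Our tool is the notion of \emph{linear pattern} (Definition~\ref{def:linear}), which Gao and H\"anni \cite{GH} introduced in order to characterize boolean elements.

Let $G$ be a simply connected semisimple complex group with Borel subgroup $B$ and Weyl group $W$, and let $X_w=\overline{BwB/B}$ for $w\in W$. Throughout, $\Phi$ is the root system formed by the \emph{coroots} of $G$, and $I(w)\subset\Phi^+$ is the inversion set of $w$. Let $M(w)$ be the set of all sums of inversions, repetitions and the empty sum being allowed. A \emph{splitting} of an inversion is a way of writing it as the sum of two inversions, and an \emph{atom} is an inversion with no splitting.

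We use the three patterns $\pi_1,\pi_2,\pi_3$ of Table~\ref{tab:patterns}. In both $A_3$ and $D_4$, the simple root $\alpha_2$ is the central node of the Dynkin diagram. An occurrence of a pattern in $w$ sends its simple roots $\alpha_i$ to positive roots $\beta_i\in\Phi^+$, and produces a linear relation among inversions of $w$, listed in Table~\ref{tab:relations}.

\begin{table}[h!]
\centering
\begin{tabular}{c|l|l}
type & pattern & inversions\\\hline
$A_3$ & $\pi_1=s_1s_2s_3s_2s_1$ (4231) & all positive roots except $\alpha_2$\\\hline
$A_3$ & $\pi_2=s_2s_1s_3s_2$ (3412) & all positive roots except $\alpha_1$ and $\alpha_3$\\\hline
$D_4$ & $\pi_3=s_2s_1s_3s_4s_2$ & $\alpha_2$,\ $\alpha_2{+}\alpha_i$ $(i=1,3,4)$,\ $\alpha_1{+}2\alpha_2{+}\alpha_3{+}\alpha_4$\\\hline
\end{tabular}
\caption{The three patterns}
\label{tab:patterns}
\end{table}

\begin{table}[h!]
\centering
\begin{tabular}{c|l}
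pattern & relation\\\hline
$\pi_1$ & $\beta_1+(\beta_2{+}\beta_3)=(\beta_1{+}\beta_2)+\beta_3$\\\hline
$\pi_2$ & $\beta_2+(\beta_1{+}\beta_2{+}\beta_3)=(\beta_1{+}\beta_2)+(\beta_2{+}\beta_3)$\\\hline
$\pi_3$ & $\beta_2+(\beta_1{+}2\beta_2{+}\beta_3{+}\beta_4)=(\beta_1{+}\beta_2)+(\beta_2{+}\beta_3)+(\beta_2{+}\beta_4)$\\\hline
\end{tabular}
\caption{The relation of an occurrence. A sum in parentheses is a single inversion.}
\label{tab:relations}
\end{table}

\begin{definition}\label{def:tight}
An occurrence of $\pi_1$ is \emph{tight} if $\beta_1$ is an atom and $\beta_3-\beta_1\notin M(w)$. An occurrence of $\pi_2$ or $\pi_3$ is \emph{tight} if $\beta_2$ is an atom. A function $f$ from $I(w)$ to an abelian group is \emph{balanced} on an occurrence if the relation of that occurrence still holds after $f$ is applied to each of its terms.
\end{definition}

Our first main theorem is the following.

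\begin{theorem}\label{thm:factorial}
The Schubert variety $X_w$ is locally factorial if and only if $w$ has no tight occurrence of $\pi_1$, $\pi_2$ or $\pi_3$.
\end{theorem}

Tightness only forbids an occurrence from extending to one of finitely many larger configurations (Remark~\ref{rmk:barred}), so this is a criterion by barred patterns.

For the Gorenstein property we need a statistic. Call $\beta\in I(w)$ a \emph{cover} if $\ell(ws_\beta)=\ell(w)-1$. Every cover is an atom, and every inversion is a nonnegative real combination of covers (Lemma~\ref{lem:covers}).

\begin{definition}
The \emph{depth} $d(\beta)$ of an inversion $\beta$ is defined as follows. A cover has depth $1$. For any other atom, $d(\beta)$ is the largest sum of coefficients in an expression of $\beta$ as a nonnegative combination of covers. If $\beta$ is not an atom, $d(\beta)$ is the maximum of $d(\gamma)+d(\delta)$ over all splittings $\beta=\gamma+\delta$.
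\end{definition}

In simply laced types all atoms are covers, and $d(\beta)$ is just the largest number of inversions that add up to $\beta$.

\begin{theorem}\label{thm:gorenstein}
The Schubert variety $X_w$ is Gorenstein if and only if $d$ takes integer values and is balanced on every tight occurrence of $\pi_1$, $\pi_2$ and $\pi_3$ in $w$.
\end{theorem}

In simply laced types, $\pi_1,\pi_2,\pi_3$ are precisely the singular patterns of \cite{BP}. One list of patterns thus governs three properties: $X_w$ is smooth when there is no occurrence, factorial when there is no tight occurrence, and Gorenstein when there is no unbalanced tight occurrence. Like the theorem of Woo and Yong, Theorem~\ref{thm:gorenstein} compares the lengths of chains that can be arbitrarily long. Both theorems also apply to Schubert varieties in $G/P$, by passing to their preimages in $G/B$. We do not address local complete intersections.

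The two theorems are consequences of one statement about inversion sets.

\begin{theorem}\label{thm:extension}
Let $f$ be a function from $I(w)$ to an abelian group $A$. Suppose that
\begin{enumerate}
\item every inversion $\beta$ that is not an atom has at least one splitting $\beta=\gamma+\delta$ with $f(\beta)=f(\gamma)+f(\delta)$, and
\item $f$ is balanced on every tight occurrence of $\pi_1$, $\pi_2$ and $\pi_3$.
\end{enumerate}
Then $f$ extends to a homomorphism $\Z\Phi\to A$.
\end{theorem}

The central induction is taken from \cite{GH}: one removes a descent, and finds a small linear pattern whenever the corresponding letter is repeated. There the pattern is an obstruction to being boolean. Here it supplies the one new relation created by the descent. The idea of reading relations among covers off these patterns is due to Gaetz and Gao \cite{GG1}, who used it in types $A$ and $D$ to give sufficient conditions for the covers to be linearly dependent. What is new is that the tight occurrences account for all relations, in every type.

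The rest of the paper is arranged as follows. Section~\ref{sec:background} collects what we need about inversion sets, linear patterns and divisors. In Section~\ref{sec:mainpf} we prove Theorem~\ref{thm:extension}, and then deduce Theorems~\ref{thm:factorial} and~\ref{thm:gorenstein}. In Section~\ref{sec:locus} we show that, outside type $A$, the Gorenstein property cannot be tested at the generic points of the singular locus.

\section{Background on inversion sets and Schubert varieties}\label{sec:background}
Our references for root systems and Weyl groups are \cite{BB,H}.

Let $\Delta\subset\Phi^+$ be the set of simple roots, let $\ip{-}{-}$ be a $W$-invariant inner product, and let $\hgt$ be the linear function that takes the value $1$ on $\Delta$. If two roots have positive inner product, their difference is a root or zero. If they have negative inner product, their sum is a root or zero. When $\Phi$ is simply laced we normalize so that $\ip{\beta}{\beta}=2$ for all roots. Then $\ip{\beta}{\gamma}\in\{-1,0,1\}$ for roots $\beta\neq\pm\gamma$, and the value is $-1$ exactly when $\beta+\gamma$ is a root.

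Put $\hgt_w(x)=-\hgt(wx)$. The inversion set of $w$ is
\[I(w)=\{\beta\in\Phi\:|\:\hgt(\beta)>0\text{ and }\hgt_w(\beta)>0\}.\]
The remaining positive roots are called \emph{non-inversions}. Since $\hgt$ and $\hgt_w$ are linear, a root that is a sum of inversions is an inversion, and a root that is a sum of non-inversions is a non-inversion. This property is known as \emph{biconvexity}, and it characterizes inversion sets among the subsets of $\Phi^+$. In particular $M(w)\cap\Phi=I(w)$.

If $\alpha\in\Delta\cap I(w)$ and $v=ws_\alpha$, then $\ell(v)=\ell(w)-1$, $\alpha\notin I(v)$, and
\begin{equation}\label{eq:peel}
I(w)=s_\alpha I(v)\sqcup\{\alpha\}.
\end{equation}
It follows that $\Z I(w)=\Z I(v)+\Z\alpha$. By induction, the lattice $\Z I(w)$ is spanned by the set $\Supp(w)$ of simple roots whose reflections appear in a reduced word of $w$. In particular it is a direct summand of $\Z\Phi$.

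\begin{lemma}\label{lem:sum}
If an inversion $\beta$ is a sum of two or more inversions, then $\beta-\gamma$ is an inversion for one of the terms $\gamma$. Hence an atom is never such a sum.
\end{lemma}
\begin{proof}
Some term $\gamma$ has $\ip{\beta}{\gamma}>0$. Then $\beta-\gamma$ is a root, and it lies in $M(w)$.
\end{proof}

By induction on height, the atoms generate the monoid $M(w)$. We write $C(w)$ for the set of covers. The next lemma is well known; for its simply laced part see also \cite{E,GG1}.

\begin{lemma}\label{lem:covers}
Every inversion is a nonnegative real combination of covers. Every cover is an atom, and the converse holds if $\Phi$ is simply laced.
\end{lemma}
\begin{proof}
The \emph{$2$-closure} of $\Gamma\subset\Phi^+$ is the smallest superset of $\Gamma$ that contains every root which is a nonnegative combination of two of its elements. Dyer \cite[Lemma 1.7]{D} proved that the $2$-closure of $\Gamma$ equals $I(w)$ if and only if $C(w)\subset\Gamma\subset I(w)$. Taking $\Gamma=C(w)$ gives the first claim. Taking $\Gamma=I(w)\setminus\{\beta\}$ shows that an inversion $\beta$ fails to be a cover exactly when it is a positive combination of two other inversions. A splitting is such a combination, and in a simply laced system there are no others.
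\end{proof}

\begin{definition}[\cite{GH}]\label{def:linear}
Let $R$ be a root system with simple roots $\alpha_1,\ldots,\alpha_k$, and let $\pi\in W(R)$. An \emph{occurrence} of the \emph{linear pattern} $\pi$ in $w$ is a linear map $\Z R\to\Z\Phi$ that takes the inversions of $\pi$ to inversions of $w$, and the non-inversions of $\pi$ to non-inversions of $w$. If $\alpha_i\mapsto\beta_i$, we say that the occurrence is \emph{generated at} $\beta_1,\ldots,\beta_k$.
\end{definition}

The map need not be injective or preserve angles, and this is what allows three patterns to serve for all types. If $\Phi$ is simply laced, the occurrences of $\pi_1,\pi_2,\pi_3$ are isometric and are patterns in the sense of \cite{BP}. In type $A$ they are the usual occurrences of 4231 and 3412.

\begin{remark}\label{rmk:barred}
Write an element of $M(w)$ as a sum of as few inversions as possible. No two terms have negative inner product, as they could otherwise be merged. So the number of terms is bounded in terms of the length of the element. In particular, the condition $\beta_3-\beta_1\in M(w)$ in Definition~\ref{def:tight} involves a bounded number of further roots, independently of $\Phi$. In simply laced types $\beta_3-\beta_1$ has squared length $4$, and the condition says that it is a sum of two orthogonal inversions. In type $A$ this never happens.
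\end{remark}

The geometric input is the following standard description of divisors. See \cite{R1,R2} for normality, the Cohen--Macaulay property and the canonical class, and \cite{Br,LRY} for the class group and the Picard group. Since $\Phi$ consists of the coroots of $G$, a weight of $G$ is the same thing as a homomorphism $\Z\Phi\to\Z$.

\begin{proposition}\label{prop:divisors}
The variety $X_w$ is normal and Cohen--Macaulay, and the classes $D_\beta=[X_{ws_\beta}]$ for $\beta\in C(w)$ form a basis of its divisor class group. The Cartier classes are the classes $\sum_{\beta\in C(w)}\lambda(\beta)D_\beta$, where $\lambda:\Z\Phi\to\Z$ is a homomorphism. The canonical class is $-\sum_{\beta\in C(w)}(\hgt(\beta)+1)D_\beta$.
\end{proposition}

Thus $X_w$ is locally factorial if and only if every function $C(w)\to\Z$ extends to a homomorphism $\Z\Phi\to\Z$. It is Gorenstein if and only if the constant function $1$ on $C(w)$ does.

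We end the section with examples that illustrate each clause of the main theorems.

\begin{example}
Let $w=35142$, and let $e_i-e_j$ $(i<j)$ be the positive roots. The occurrence of $\pi_2$ generated at $e_1-e_2$, $e_2-e_3$, $e_3-e_5$ is tight, and its relation is
\[(e_2-e_3)+(e_1-e_5)=(e_1-e_3)+(e_2-e_5).\]
The depths are $1,1$ on the left and $1,2$ on the right. So $X_w$ is not Gorenstein.
\end{example}

\begin{example}
Let $\Phi$ be of type $B_2$ or $G_2$ with $\alpha_1$ long, and let $w=s_1s_2s_1$.

In type $B_2$ the inversions are $\alpha_1$, $\alpha_1+\alpha_2$ and $\alpha_1+2\alpha_2$, all of them atoms of depth $1$. There is a tight occurrence of $\pi_2$ generated at $\alpha_2,\alpha_1,\alpha_2$. So $X_w$ is not factorial. It is Gorenstein, because $d$ is integral and is the restriction of a linear function.

In type $G_2$ the inversions are $\alpha_1$, $\alpha_1+\alpha_2$ and $2\alpha_1+3\alpha_2$, of depths $1$, $2/3$ and $1$. There is a tight occurrence of $\pi_3$ generated at $\alpha_2,\alpha_1,\alpha_2,\alpha_2$. Again $d$ is linear, so all occurrences are balanced, but $X_w$ is not Gorenstein. Hence integrality cannot be dropped from Theorem~\ref{thm:gorenstein}.
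\end{example}

\begin{example}
In type $D_4$ let $w=w_0s_4$, so that $I(w)=\Phi^+\setminus\{\alpha_4\}$. The atoms $\alpha_1,\alpha_2,\alpha_3,\alpha_2+\alpha_4$ form a basis of $\Z\Phi$, and $X_w$ is factorial. There is an occurrence of $\pi_1$ generated at $\alpha_2,\ \alpha_4,\ \alpha_1+\alpha_2+\alpha_3$, and in it $\beta_1$ is an atom. It is not tight, because $\beta_3-\beta_1=\alpha_1+\alpha_3\in M(w)$. Hence the second condition for $\pi_1$ in Definition~\ref{def:tight} is needed.
\end{example}

\section{Proof of the main theorems}\label{sec:mainpf}
We prove Theorem~\ref{thm:extension} first, and return to Schubert varieties in Section~\ref{sub:divisors}.

\subsection{Proof of Theorem~\ref{thm:extension}}
Call $f:I(w)\to A$ \emph{additive} if $f(\beta)=f(\gamma_1)+\cdots+f(\gamma_k)$ whenever $\beta=\gamma_1+\cdots+\gamma_k$ with all of these roots in $I(w)$. By Lemma~\ref{lem:sum} it is enough to check this for $k=2$. The pattern $\pi_1$ controls additivity, and the patterns $\pi_2$ and $\pi_3$ control the passage from additivity to linearity.

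\begin{proposition}\label{prop:additive}
If $f$ satisfies condition \textup{(1)} of Theorem~\ref{thm:extension} and is balanced on every tight occurrence of $\pi_1$, then $f$ is additive.
\end{proposition}
\begin{proof}
We prove additivity at $\beta\in I(w)$ by induction on $\hgt(\beta)$. For an atom there is nothing to prove, so assume that $\beta$ is not one. Call an inversion $\gamma$ a \emph{part} if $\beta-\gamma$ is also an inversion, and in that case put $F(\gamma)=f(\gamma)+f(\beta-\gamma)$. By Lemma~\ref{lem:sum} and the induction hypothesis, the total of $f$ over any expression of $\beta$ as a sum of two or more inversions is a value of $F$. By condition (1), so is $f(\beta)$. It therefore suffices to show that $F$ is constant.

Let $\gamma$ be a part of minimal height, and put $\delta=\beta-\gamma$. We claim that $\gamma$ is an atom. Suppose that $\gamma=\gamma_1+\gamma_2$ is a splitting. If $\ip{\gamma}{\beta}>0$, then $\ip{\gamma_i}{\beta}>0$ for some $i$, so $\beta-\gamma_i$ is a root. Otherwise $\ip{\gamma}{\delta}<0$, so $\ip{\gamma_i}{\delta}<0$ for some $i$, and $\gamma_i+\delta=\beta-\gamma_{3-i}$ is a root. In both cases the root obtained lies in $M(w)$. So $\gamma_1$ or $\gamma_2$ is a part, which contradicts the choice of $\gamma$.

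Now let $\beta=\gamma'+\delta'$ be any splitting. Since $\ip{\gamma+\delta}{\gamma'+\delta'}>0$, one of the differences
\[\gamma'-\gamma=\delta-\delta',\qquad \delta'-\gamma=\delta-\gamma'\]
is a root or zero. After exchanging $\gamma'$ and $\delta'$ if necessary, it is $\eta=\gamma'-\gamma$. We must show that $F(\gamma')=F(\gamma)$, which is clear if $\eta=0$. Otherwise $\eta$ is a positive root, by the minimality of $\gamma$. If $\eta$ is an inversion, then by induction both $F(\gamma)$ and $F(\gamma')$ equal $f(\gamma)+f(\eta)+f(\delta')$.

If $\eta$ is a non-inversion, then there is an occurrence of $\pi_1$ generated at $\gamma,\eta,\delta'$, and its relation is $\gamma+\delta=\gamma'+\delta'$. If the occurrence is tight, we are done. If it is not, then $\delta'-\gamma=\delta-\gamma'$ is a possibly empty sum of inversions. Let $t$ be the total of $f$ over these inversions. The induction hypothesis gives $f(\delta')=f(\gamma)+t$ and $f(\delta)=f(\gamma')+t$, and again $F(\gamma)=F(\gamma')$.
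\end{proof}

In the next three lemmas $\Phi$ is simply laced. A \emph{star relation of order $k$}, for $k\in\{1,2,3\}$, is an equation
\[\mu+\nu=\gamma_1+\cdots+\gamma_k\]
among inversions of $w$ in which the $\gamma_i$ are mutually orthogonal. Comparing lengths gives $\ip{\mu}{\nu}=k-2$. We say that $f$ \emph{respects} the relation if $f(\mu)+f(\nu)=\sum_i f(\gamma_i)$. The star relations of order $1$ are the splittings, and the occurrences of $\pi_2$ and $\pi_3$ give star relations of orders $2$ and $3$.

The following lemma is where we use the induction of \cite{GH}. Its second half replaces the root decomposition lemma of that paper, which is checked there type by type, with a computation of lengths. A similar choice of a root of minimal height appears in \cite{GG2}.

\begin{lemma}\label{lem:stars}
Let $\Phi$ be simply laced. If $f:I(w)\to A$ respects all star relations, then $f$ extends to a homomorphism $\Z I(w)\to A$.
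\end{lemma}
\begin{proof}
Use induction on $\ell(w)$, the case $w=\mathrm{id}$ being trivial. Choose $\alpha\in\Delta\cap I(w)$, and put $s=s_\alpha$ and $v=ws$. By \eqref{eq:peel}, $s$ carries star relations of $v$ to star relations of $w$. So the induction hypothesis applies to $f\circ s$, and the restriction of $f$ to $sI(v)=I(w)\setminus\{\alpha\}$ extends to a homomorphism $F$ on $L=s\,\Z I(v)$.

Suppose first that $\alpha$ has coefficient zero in every inversion of $v$. Then $L\cap\Z\alpha=0$, so $\Z I(w)=L\oplus\Z\alpha$, and we extend $F$ by $\alpha\mapsto f(\alpha)$.

Otherwise, let $\beta$ have minimal height among the inversions of $v$ in which $\alpha$ has positive coefficient. Note that $\beta\ne\alpha$. Write
\[\beta=\alpha+\eta_1+\cdots+\eta_k\]
with positive roots $\eta_i$ and with $k\geq1$ as small as possible. Then $\ip{\eta_i}{\eta_j}\geq0$ for all $i,j$, and $\ip{\alpha}{\eta_i}\geq-1$. Every summand in the identity
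\[0=\ip{\beta}{\beta}-\ip{\alpha}{\alpha}=\sum_i\big(2+2\ip{\alpha}{\eta_i}\big)+\sum_{i<j}2\ip{\eta_i}{\eta_j}\]
is therefore nonnegative, and hence zero. So the $\eta_i$ are mutually orthogonal and $\ip{\alpha}{\eta_i}=-1$. Also $2-k=\ip{\alpha}{\beta}\geq-1$, so $k\leq3$.

Since $\ip{\beta}{\eta_i}=1$, the vector $\beta-\eta_i=\alpha+\sum_{j\neq i}\eta_j$ is a positive root. It is a non-inversion of $v$ by the minimality of $\beta$, so $\eta_i\in I(v)$ by biconvexity. Applying $s$ to the expression for $\beta$ gives
\[\alpha+s\beta=s\eta_1+\cdots+s\eta_k.\]
This is a star relation of $w$, and all of its terms other than $\alpha$ lie in $sI(v)$. It shows that $\alpha\in L$, and that $F(\alpha)=\sum_if(s\eta_i)-f(s\beta)=f(\alpha)$. Thus $F$ is the required extension.
\end{proof}

We now reduce arbitrary star relations to tight occurrences. Both reductions use the following observation. Suppose that $\mu=\mu_1+\mu_2$ is a splitting, and that $\gamma$ is a positive root with $\ip{\mu}{\gamma}=1$ and $\hgt(\gamma)\geq\hgt(\mu)$. Then $\gamma\ne\pm\mu_1,\pm\mu_2$, and so
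\begin{equation}\label{eq:split}
\ip{\mu_1}{\mu}=\ip{\mu_2}{\mu}=1,\qquad \big\{\ip{\mu_1}{\gamma},\ip{\mu_2}{\gamma}\big\}=\{0,1\}.
\end{equation}

\begin{lemma}\label{lem:order2}
Let $\Phi$ be simply laced. If $f$ is additive and is balanced on every tight occurrence of $\pi_2$, then $f$ respects all star relations of order $2$.
\end{lemma}
\begin{proof}
Let $\mu+\nu=\gamma_1+\gamma_2$ be such a relation. Since $\ip{\mu}{\nu}=0$, the two sides play the same role. We may assume that $\mu$ has the smallest height of the four terms, and we induct on this smallest height. If the two sides share a term, they coincide. Otherwise $\ip{\mu}{\gamma_1}+\ip{\mu}{\gamma_2}=2$ forces $\ip{\mu}{\gamma_i}=1$. So $\eta_i=\gamma_i-\mu$ is a positive root, and $\nu=\gamma_1+\eta_2=\gamma_2+\eta_1$.

If $\eta_1$ is an inversion, then $f(\gamma_1)=f(\mu)+f(\eta_1)$ and $f(\nu)=f(\gamma_2)+f(\eta_1)$, so the relation is respected. The same goes for $\eta_2$. If neither is an inversion, the relation is that of an occurrence of $\pi_2$ generated at $\eta_1,\mu,\eta_2$. We are then done if $\mu$ is an atom. So let $\mu=\mu_1+\mu_2$ be a splitting. By \eqref{eq:split}, up to relabelling there are two cases.

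\smallskip
\noindent\textbf{Case 1:} $\ip{\mu_1}{\gamma_1}=\ip{\mu_1}{\gamma_2}=1$. Then $\ip{\mu_2}{\nu}=\ip{\mu_2}{\gamma_1+\gamma_2-\mu}=-1$, so $\mu_2+\nu$ is an inversion. The star relation
\[\mu_1+(\mu_2+\nu)=\gamma_1+\gamma_2\]
is respected by induction, and additivity finishes the case.

\smallskip
\noindent\textbf{Case 2:} $\ip{\mu_1}{\gamma_1}=\ip{\mu_2}{\gamma_2}=1$. Then $\gamma_1-\mu_1$ and $\gamma_2-\mu_2$ are positive roots with sum $\nu$. By biconvexity one of them is an inversion, say $\gamma_1-\mu_1$. It is orthogonal to $\gamma_2$, so
\[\mu_2+\nu=(\gamma_1-\mu_1)+\gamma_2\]
is a star relation, which is respected by induction. Adding $f(\mu_1)$ to both sides and using additivity finishes the proof.
\end{proof}

\begin{lemma}\label{lem:order3}
Let $\Phi$ be simply laced. If $f$ is additive and is balanced on every tight occurrence of $\pi_2$ and $\pi_3$, then $f$ respects all star relations of order $3$.
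\end{lemma}
\begin{proof}
Let $\mu+\nu=\gamma_1+\gamma_2+\gamma_3$ be such a relation. We assume that $\hgt(\mu)\leq\hgt(\nu)$, and we induct on $\hgt(\mu)$. Since $\ip{\mu}{\nu}=1$, the difference $\nu-\mu$ is a positive root. From $\ip{\gamma_i}{\mu+\nu}=2$ we get $\gamma_i\neq\mu,\nu$ and $\ip{\gamma_i}{\mu}=\ip{\gamma_i}{\nu}=1$. So
\[\eta_i=\gamma_i-\mu\qquad\text{and}\qquad\zeta_i=\nu-\gamma_i\]
are roots. For $\{i,j,k\}=\{1,2,3\}$ they satisfy $\zeta_i=\gamma_j+\eta_k$ and $\eta_i+\zeta_i=\nu-\mu$.

If $\eta_i$ is an inversion, then additivity applied to $\gamma_i=\mu+\eta_i$ and to $\nu=\gamma_j+\gamma_k+\eta_i$ shows that the relation is respected. If $-\eta_i$ is an inversion, the same conclusion follows from the splitting $\mu=\gamma_i+(-\eta_i)$ and from Lemma~\ref{lem:order2} applied to $(-\eta_i)+\nu=\gamma_j+\gamma_k$. Exchanging $\mu$ and $\nu$ in these two arguments deals with $\mp\zeta_i$. We may therefore assume that none of the roots $\pm\eta_i,\pm\zeta_i$ is an inversion. Equivalently, $\hgt$ and $\hgt_w$ have opposite signs on each of them.

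We claim that every $\eta_i$ is positive. Suppose, say, that $\eta_3$ is negative, so that $\hgt_w(\eta_3)>0$. Then $\hgt_w$ is positive on $\zeta_1=\gamma_2+\eta_3$ and on $\zeta_2=\gamma_1+\eta_3$, so these two roots are negative. Hence $\eta_2=\zeta_1-\gamma_3$ is negative, and so is $\nu-\mu=\eta_2+\zeta_2$, a contradiction.

It follows that the $\eta_i$ and the $\zeta_i=\mu+\eta_j+\eta_k$ are non-inversions. By biconvexity, so is $\nu-\mu=\mu+\eta_1+\eta_2+\eta_3$. Together with the five terms of the relation, this accounts for all twelve positive roots of $D_4$. Thus our relation is that of an occurrence of $\pi_3$ generated at $\eta_1,\mu,\eta_2,\eta_3$, and we are done if $\mu$ is an atom.

Let $\mu=\mu_1+\mu_2$ be a splitting. By \eqref{eq:split}, each $\gamma_i$ has inner product $1$ with one of $\mu_1,\mu_2$ and is orthogonal to the other. For $m=1,2$ we have $\mu_m\neq\nu$, and so
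\[\sum_i\ip{\mu_m}{\gamma_i}=1+\ip{\mu_m}{\nu}\leq2.\]
After relabelling, then, $\ip{\mu_1}{\gamma_1}=\ip{\mu_1}{\gamma_2}=\ip{\mu_2}{\gamma_3}=1$ and $\ip{\mu_2}{\nu}=0$. Consider the positive root $\gamma'=\gamma_3-\mu_2$, which is orthogonal to $\gamma_1$ and $\gamma_2$.

\smallskip
\noindent\textbf{Case 1:} $\gamma'$ is an inversion. Then $\mu_1+\nu=\gamma_1+\gamma_2+\gamma'$ is a star relation of order $3$, which is respected by induction. Add $f(\mu_2)$ to both sides and use additivity.

\smallskip
\noindent\textbf{Case 2:} $\gamma'$ is a non-inversion. Since $\ip{\nu}{\gamma'}=1$, the vector $\xi=\nu-\gamma'=\gamma_1+\gamma_2-\mu_1$ is a positive root. It is an inversion by biconvexity. Now
\[\xi+\gamma_3=\mu_2+\nu\qquad\text{and}\qquad\mu_1+\xi=\gamma_1+\gamma_2\]
are star relations of order $2$. By additivity and Lemma~\ref{lem:order2},
\[f(\mu)+f(\nu)=f(\mu_1)+f(\xi)+f(\gamma_3)=f(\gamma_1)+f(\gamma_2)+f(\gamma_3).\qedhere\]
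\end{proof}

The remaining types come for free, because a linear pattern can be composed with a folding map.

\begin{proposition}\label{prop:linear}
Let $\Phi$ be arbitrary. If $f$ is additive and is balanced on every tight occurrence of $\pi_2$ and $\pi_3$, then $f$ extends to a homomorphism $\Z I(w)\to A$.
\end{proposition}
\begin{proof}
For simply laced $\Phi$, this follows from Lemmas~\ref{lem:stars}, \ref{lem:order2} and~\ref{lem:order3}.

In general, there is a simply laced root system $\widehat\Phi$ with a diagram automorphism $\sigma$ such that $\Phi=p(\widehat\Phi)$, where $p$ is the average of the powers of $\sigma$. The map $p$ is the orthogonal projection onto the fixed space of $\sigma$, and it induces a bijection from the $\sigma$-orbits of simple roots to $\Delta$. On irreducible components it is the identity or one of the classical foldings $A_{2n-1}\to C_n$, $D_{n+1}\to B_n$, $E_6\to F_4$ and $D_4\to G_2$. We give $\Phi$ the induced inner product. The set of roots of $\widehat\Phi$ that $p$ maps into $I(w)$ is biconvex, so it equals $I(\widehat w)$ for some $\widehat w\in W(\widehat\Phi)$. The function $\widehat f=f\circ p$ on $I(\widehat w)$ is additive.

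We claim that $p$ takes atoms to atoms. Let $\widehat\beta\in I(\widehat w)$, and suppose that $\beta=p\widehat\beta$ has a splitting $\gamma+\delta$. We may assume that $\ip{\beta}{\gamma}>0$, that is, $\ip{\widehat\beta}{\gamma}>0$. As $\gamma$ is the average of a $\sigma$-orbit of roots, some root $\widehat\gamma$ with $p\widehat\gamma=\gamma$ has $\ip{\widehat\beta}{\widehat\gamma}>0$. Then $\widehat\beta-\widehat\gamma$ is a root with image $\delta$. So $\widehat\beta$ has a splitting, which proves the claim.

Consequently, composing a tight occurrence of $\pi_2$ or $\pi_3$ in $\widehat w$ with $p$ gives a tight occurrence in $w$. So $\widehat f$ is balanced on these occurrences, and it extends to a homomorphism $\widehat F$ on $\Z I(\widehat w)$. This homomorphism is $\sigma$-invariant, since $\widehat f$ is. The lattice $\Z I(\widehat w)$ is spanned by a $\sigma$-stable set of simple roots, so the kernel of the surjection $p:\Z I(\widehat w)\to\Z I(w)$ is spanned by elements of the form $\alpha-\sigma\alpha$. Hence $\widehat F$ descends to $\Z I(w)$, where it extends $f$.
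\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
By Proposition~\ref{prop:additive}, $f$ is additive. By Proposition~\ref{prop:linear}, it extends to $\Z I(w)$. Since $\Z I(w)$ is a direct summand of $\Z\Phi$, it extends further to $\Z\Phi$.
\end{proof}

\subsection{From linear patterns to divisors}\label{sub:divisors}
We first restate factoriality in terms of atoms.

\begin{lemma}\label{lem:independent}
The variety $X_w$ is locally factorial if and only if the atoms of $w$ are linearly independent.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:divisors}, $X_w$ is locally factorial if and only if $C(w)$ is a basis of a direct summand of $\Z\Phi$. By Lemma~\ref{lem:covers}, $C(w)$ and $I(w)$ span the same real vector space, so this summand can only be $\Z I(w)$.

Suppose that $C(w)$ is a basis of $\Z I(w)$. The coordinates of an inversion in this basis are integers, and they are nonnegative by Lemma~\ref{lem:covers}. By Lemma~\ref{lem:sum} every atom is then a cover, so the atoms are independent. Conversely, independent atoms form a basis of $\Z I(w)$. The covers are atoms and span the same real vector space, so they make up the whole basis.
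\end{proof}

Fix one splitting of each inversion that is not an atom. Applying these splittings repeatedly writes each inversion $\beta$ as a formal sum $e(\beta)$ of atoms, which is an element of the free abelian group $\mathcal{F}$ on the set of atoms. The function $e:I(w)\to\mathcal{F}$ satisfies condition (1) of Theorem~\ref{thm:extension}.

\begin{proof}[Proof of Theorem~\ref{thm:factorial}]
If there is no tight occurrence, then $e$ extends to a homomorphism $\Z\Phi\to\mathcal{F}$ by Theorem~\ref{thm:extension}. This homomorphism takes the atoms to a basis, so the atoms are independent, and $X_w$ is locally factorial by Lemma~\ref{lem:independent}.

Conversely, suppose that the atoms are independent and that there is a tight occurrence. The first term $\gamma$ of its relation in Table~\ref{tab:relations} is an atom. In the basis of atoms all inversions have nonnegative integer coordinates, so $\gamma$ has positive coefficient in some term $\delta$ on the right-hand side. Thus $\delta-\gamma\in M(w)$. For $\pi_2$ and $\pi_3$, the difference $\delta-\gamma$ is one of the non-inversions $\beta_i$ with $i\neq2$. For $\pi_1$, it is either the non-inversion $\beta_2$ or the vector $\beta_3-\beta_1$. None of these lies in $M(w)$, a contradiction.
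\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gorenstein}]
If $X_w$ is Gorenstein, Proposition~\ref{prop:divisors} gives a homomorphism $\lambda:\Z\Phi\to\Z$ that equals $1$ on every cover. Then $d$ agrees with $\lambda$ on the atoms by definition, and on all inversions by induction on height. So $d$ is integral and is balanced on every occurrence.

Conversely, suppose that $d$ is integral and is balanced on every tight occurrence. It satisfies condition (1) of Theorem~\ref{thm:extension} by construction, so it extends to a homomorphism $\Z\Phi\to\Z$. This homomorphism equals $1$ on every cover, and therefore $X_w$ is Gorenstein.
\end{proof}

Theorem~\ref{thm:extension} also gives information about Kazhdan--Lusztig polynomials. For the following statement in type $A$, and for sufficient conditions for nonvanishing in type $D$, see \cite{GG1}.

\begin{corollary}
Let $\Phi$ be simply laced. The coefficient of $q$ in the Kazhdan--Lusztig polynomial $P_{\mathrm{id},w}(q)$ is at most the number of tight occurrences of $\pi_1$, $\pi_2$ and $\pi_3$ in $w$, and it vanishes if and only if there are none.
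\end{corollary}
\begin{proof}
The coefficient equals $|C(w)|-|\Supp(w)|$; see \cite{BE}. Since atoms and covers coincide, this is the rank of the kernel $K$ of the map $\mathcal{F}\to\Z\Phi$. For each tight occurrence, apply $e$ to the terms of its relation and subtract one side from the other. Let $K'\subset K$ be generated by the resulting elements. Theorem~\ref{thm:extension}, applied to the function $I(w)\to\mathcal{F}/K'$ induced by $e$, shows that $K'=K$. This proves the bound. The last assertion follows from Lemma~\ref{lem:independent} and Theorem~\ref{thm:factorial}.
\end{proof}

\section{The non-Gorenstein locus}\label{sec:locus}
Woo and Yong \cite{WY} conjectured that, in type $A$, the non-Gorenstein locus of a Schubert variety is a union of irreducible components of its singular locus. See \cite{Dou} for recent work on this conjecture, and \cite{P} for the minuscule case. One might hope to characterize Gorenstein Schubert varieties in other types in the same way, by examining their generic singularities. The following example, which we have not seen in the literature, shows that this cannot work.

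\begin{theorem}\label{thm:locus}
Suppose that the Dynkin diagram of $G$ contains $D_5$. Then $G/B$ contains a Schubert variety that is not Gorenstein, but is Gorenstein at the generic point of its singular locus, which is irreducible.
\end{theorem}
\begin{proof}
Schubert varieties of a standard Levi subgroup are Schubert varieties of $G$, so we may assume that $G$ has type $D_5$. It is enough to find the example in a partial flag variety, since we can then take its preimage in $G/B$.

Equip $\C^{10}$ with a nondegenerate quadratic form $Q$, and let $F_1\subset\cdots\subset F_5$ be an isotropic flag fixed by $B$. In the variety of isotropic planes, consider the closed $B$-stable subset
\[X=\{E\:|\:E\cap F_2\neq0,\ E\subset F_3^\perp\}.\]
Choose a complement $H$ of $F_2$ in $\C^{10}$, and let $\Omega$ be the open set of isotropic planes that meet $H$ trivially. Every $B$-orbit has the point $F_2$ in its closure, so every $B$-orbit meets $\Omega$.

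Put $U=H\cap F_3^\perp\cong F_3^\perp/F_2$. It has dimension $5$, and $Q|_U$ has rank $4$. The points of $X\cap\Omega$ are the graphs of the linear maps $\varphi:F_2\to U$ that have rank at most $1$ and satisfy $Q\circ\varphi=0$. In other words, $X\cap\Omega$ is the affine cone over the Segre embedding of $\P^1\times Z$, where $Z\subset\P(U)=\P^4$ is a quadric cone with a single singular point $z$. The vertex of this affine cone is the point $F_2$. In particular $X$ is irreducible, and so it is a Schubert variety.

The singular locus of $X\cap\Omega$ is the cone over $\P^1\times\{z\}$. So the singular locus of $X$ is irreducible of dimension $2$. Since $Z$ is a hypersurface, $X\cap\Omega$ is Gorenstein away from the vertex. If it were also Gorenstein at the vertex, the canonical module of its coordinate ring would be free, and the dualizing sheaf of $\P^1\times Z$ would be a power of $\mathcal{O}(1,1)$. By adjunction this sheaf is $\mathcal{O}(-2,-3)$. Restricting to a line in each factor shows that it is not such a power. Hence the non-Gorenstein locus of $X$ is the single point $F_2$.
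\end{proof}

\end{document}
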